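\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\def\cM{{\cal M}}
\def\cJ{{\cal J}}
\def\bd{\bar\partial}
\def\WZ{\mathrm{WZ}}
\def\gf{\mathrm{gf}}
\def\BV{\mathrm{BV}}
\def\tp{\mathrm{top}}
\def\pr{\mathrm{pr}}
\def\half{\tfrac12}

\begin{document}

\begin{center}
{\LARGE\bf Topological Models with Flux on Arbitrary\\[2mm] Generalized Complex Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
\noindent
We construct and gauge fix a two dimensional topological $\sigma$-model with $H$-flux on every twisted generalized complex manifold. The action has the form $S_0+s\Psi$. The BRST operator $s$ is nilpotent off-shell, and $s$ and $S_0$ depend on the target only through the flux and the generalized complex structure. The master equation, with the canonical antibracket, is equivalent to integrability of this structure. The fermion $\Psi$ is built from any compatible $U(m)\times U(m)$ structure, and neither of its almost complex structures has to be integrable.

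On a generalized K\"ahler target, eliminating the auxiliary fields gives exactly the twisted $(2,2)$ model of Kapustin and Li. Hence that model is independent of the second generalized complex structure and of the worldsheet complex structure, up to BRST-exact terms. This includes targets with non-commuting complex structures and with type change. We identify the topological term, and show on $SU(2)\times U(1)$ that it cannot in general be the holonomy of a flat gerbe, as had been conjectured. We also find all solutions of the master equation for Stojevic's membrane model with $H$-, $f$-, $Q$- and $R$-fluxes. Solutions exist on every almost generalized complex manifold, and each is equivalent to a membrane with a closed three-form only. All results are at the classical level.
\end{abstract}

\newpage

\section{Introduction}

This paper concerns the extension of the topological A-model \cite{Witten} to target spaces with flux. Our starting point is the work of Stojevic \cite{Stojevic}. Building on \cite{ZucchiniH,IkedaTokunaga}, he used the AKSZ construction \cite{AKSZ} to define a membrane model from an almost generalized complex structure $\cJ$ and four rank-three tensors. He solved the Batalin-Vilkovisky (BV) master equation for certain $U(m)$ structures, among them three half-flat manifolds, and for $U(m)\times U(m)$ geometries in which one of the two almost complex structures is integrable. Gauge fixing with flux was analysed for a Calabi-Yau target. General half-flat manifolds were left open, and so was the relation to the twisted bi-Hermitian $\sigma$-model.

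The latter is an older problem. Kapustin and Li \cite{KL} twisted the $(2,2)$ model of \cite{GHR}, whose target carries two generalized complex structures \cite{Gualtieri}, and showed that the local observables depend on only one of them. They left open how to write the action as a BRST-exact term plus a topological term. Zucchini \cite{Zucchini} and Chuang \cite{Chuang} wrote down the twisted action, and obtained a decomposition with a closed two-form when the pure spinor is the exponential of a two-form. Hull, Lindstr\"om, Melo dos Santos, von Unge and Zabzine \cite{HLMUZ} treated commuting complex structures using a local superspace potential. They conjectured that the general model is weighted by the holonomy of a flat gerbe.

The idea that the second structure should enter only through gauge fixing is due to Pestun \cite{Pestun} and to Bredthauer, Lindstr\"om, Persson and Zabzine \cite{BLPZ}; the latter gave a Hamiltonian argument for generalized K\"ahler targets. AKSZ models that depend only on $\cJ$, with a field content different from ours, were constructed in \cite{Pestun,CQZ}. For gauge fixing of the Poisson $\sigma$-model by a complex structure see \cite{AKSZ,BZ,BCI}. Our model is a complex, first order version of the Dirac $\sigma$-model \cite{KSS}. The BV action of the real Dirac $\sigma$-model was found in \cite{CJSS}, following \cite{IkedaStrobl}. That construction inverts the projections of the Dirac structure onto the two halves of a generalized metric. For the metrics needed here, each projection has a kernel of half rank.

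Our main result is the following. Let $H$ be a closed three-form, possibly complex, and let $L$ be the $-i$ eigenbundle of $\cJ$.
\begin{enumerate}
\item There is a globally defined two dimensional BV action, with canonical antibracket and no target space metric, which satisfies the master equation if and only if $L$ is involutive for the $H$-twisted bracket.
\item When $L$ is involutive, every generalized metric compatible with $\cJ$ defines a gauge fixing fermion. The result is the second order model (\ref{Sgf}). Such metrics always exist, and no differential condition is imposed on them.
\item Changing the generalized metric changes the action with auxiliary fields by an exact term, off-shell. The stress tensor of (\ref{Sgf}) is exact on-shell. The action (\ref{Sgf}) is on-shell the sum of an exact term and the term (\ref{Stop}), which contains neither a worldsheet nor a target metric.
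\item For every generalized K\"ahler target, (\ref{Sgf}) and its BRST transformations are those of the Kapustin-Li model.
\end{enumerate}
So the restrictions on the target in \cite{Zucchini,Chuang,HLMUZ} can be dropped, and so can the generalized K\"ahler condition itself. The topological term is a Wess-Zumino term completed by one-form descendants of the scalar fields. We show by a compact example that in general it cannot be replaced by any function of the homology class of the worldsheet.

The paper is arranged as follows. Sections \ref{sec:geom} and \ref{sec:BV} collect what we need from generalized geometry and the BV formalism. In Section \ref{sec:3d} we solve the master equation of the membrane, which explains why one may restrict to three-form flux. The two dimensional model is defined in Section \ref{sec:2d} and gauge fixed in Section \ref{sec:gf}. Generalized K\"ahler targets are treated in Section \ref{sec:GK}, and Section \ref{sec:concl} concludes. The identities used along the way are proved in Appendix \ref{app}.

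\section{Generalized Complex Geometry}
\label{sec:geom}

The facts in this section can be found in \cite{Gualtieri}, and our signs are those of \cite{KL}. Let $\cM$ have dimension $2m$. On $T\oplus T^*$ we use the pairing and the twisted Dorfman bracket
\begin{align}
\langle X+\xi,Y+\zeta\rangle&=\xi(Y)+\zeta(X)\ ,\nonumber\\
[X+\xi,Y+\zeta]_H&=[X,Y]+{\cal L}_X\zeta-i_Yd\xi+H(X,Y,\cdot)\ .\label{dorfman}
\end{align}
The projection to $T$ is denoted by $\pr$. The $b$-transform $e^b(X+\xi)=X+\xi+i_Xb$ satisfies $[e^b\,\cdot\,,e^b\,\cdot\,]_H=e^b[\,\cdot\,,\,\cdot\,]_{H+db}$.

An almost generalized complex structure is an orthogonal endomorphism $\cJ$ with $\cJ^2=-1$. Its $-i$ eigenbundle $L$ is maximally isotropic. If $L$ is closed under (\ref{dorfman}) it is a complex Dirac structure, and in particular a Lie algebroid. For real $H$ this is the definition of a twisted generalized complex structure.

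A generalized metric is a splitting into the subbundles $C_\pm=\{X+i_X(b\pm g)\}$, with $g$ Riemannian and $b$ a two-form. It is compatible with $\cJ$ if $\cJ$ preserves $C_\pm$. This amounts to reducing the structure group from $U(m,m)$ to its maximal compact subgroup $U(m)\times U(m)$. Compatible metrics therefore exist, and any two are joined by a path. After applying $e^{-b}$ and replacing $H$ by $H+db$ we can set $b=0$. Then $\cJ$ induces two $g$-orthogonal almost complex structures $I_\pm$, and
\begin{equation}
\label{Lsplit}
L=\{X_++X_-+g(X_+-X_-)\ :\ X_\pm\in T^{0,1}_\pm\}\ .
\end{equation}
The projectors onto $T^{1,0}_\pm$ and $T^{0,1}_\pm$ are $p_\pm=\half(1-iI_\pm)$ and $\bar p_\pm=\half(1+iI_\pm)$. The metric vanishes on each of these four bundles and pairs $T^{1,0}_\pm$ perfectly with $T^{0,1}_\pm$.

Let $\nabla$ be the Levi-Civita connection, and define the vector $H(X,Y)$ by $g(H(X,Y),Z)=H(X,Y,Z)$. We set
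\begin{align}
\nabla^\pm_XY&=\nabla_XY\pm\half H(X,Y)\ ,\nonumber\\
\tau^\pm_k&=\nabla^\pm_k\bar p_\pm=\tfrac i2\nabla^\pm_kI_\pm\ ,\qquad
t^\pm(X,Y,Z)=g(\tau^\pm_kX,Y)Z^k\ .
\end{align}
The endomorphism $\tau^\pm_k$ is $g$-skew and exchanges $T^{1,0}_\pm$ with $T^{0,1}_\pm$. The geometry is generalized K\"ahler when $\tau^\pm=0$ and $H$ is real and of type $(2,1)+(1,2)$ for both $I_\pm$.

We write $R^\pm_{ijkl}=g(R^\pm(\partial_i,\partial_j)\partial_k,\partial_l)$. For closed $H$ the curvatures obey the standard identities (see e.g.\ \cite{FI})
\begin{equation}
\label{bianchi}
R^+_{ijkl}=R^-_{klij}\ ,\qquad R^-_{lijk}+R^-_{ljki}+R^-_{lkij}=-\nabla^-_lH_{ijk}\ .
\end{equation}

\section{Batalin-Vilkovisky formalism}
\label{sec:BV}

We need only the simplest case of the formalism \cite{BV}. Let $S_0$ be a functional of fields $\Phi$, and $s$ an odd derivation of ghost number one that commutes with worldsheet derivatives. Consider
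\begin{equation}
\label{SBV}
S_\BV=S_0+\int\Phi^*_\alpha\,s\Phi^\alpha\ ,
\end{equation}
with the signs of the antifields chosen so that the canonical antibracket with $S_\BV$ generates $s$. The master equation has one part independent of antifields and one linear in them. These say that $sS_0=0$ and $s^2=0$. To fix the gauge one adds trivial pairs $(\beta,s\beta)$ and chooses a fermion $\Psi$ of ghost number $-1$, which gives the action $S_0+s\Psi$.

Some fields may be auxiliary, meaning that they are determined algebraically by their own equations of motion. We denote substitution of their values by a vertical bar. The reduced action is invariant under the reduced transformations $(s\Phi)|$ of the remaining fields, because the action is stationary in the auxiliary ones. We write $\approx$ for equality modulo the field equations and their derivatives. A symmetry preserves the ideal these generate, and $F-F|$ lies in that ideal for any local function $F$. Therefore
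\begin{equation}
\label{onshell}
(sF)|\approx s(F|)\ ,
\end{equation}
where the reduced transformation is meant on the right. In particular it is nilpotent on-shell.

Tensors with Grassmann-valued arguments are always contracted in the order written, as in $H(U,V,W)=H_{ijk}U^iV^jW^k$ and $\tau_UV=U^k\tau_kV$. Thus $g$ is antisymmetric in two odd arguments, and $H$ is symmetric in two adjacent odd arguments. For any derivation $D$ of the fields, even or odd, and a vector $Y$ along the map $x$, we put
\begin{equation}
\nabla_DY^i=DY^i+Dx^j\,\Gamma^i_{jk}Y^k\ ,\qquad\nabla^\pm_DY=\nabla_DY\pm\half H(Dx,Y)\ .
\end{equation}
Differentiating the projectors gives
\begin{equation}
\label{types}
p_\pm\nabla^\pm_DY=\tau^\pm_{Dx}Y\quad(Y\in T^{0,1}_\pm)\ ,\qquad
\bar p_\pm\nabla^\pm_DY=-\tau^\pm_{Dx}Y\quad(Y\in T^{1,0}_\pm)\ .
\end{equation}

\section{The three dimensional model}
\label{sec:3d}

Up to normalizations, the Courant $\sigma$-model underlying the membrane of \cite{Stojevic} is
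\begin{equation}
\label{membrane}
S_C=\int d^3y\left(B_iDX^i+\half\langle E,DE\rangle-B_i\rho^i(E)+\tfrac16F(E,E,E)\right)\ ,\qquad\rho=\pr\circ\cJ\ .
\end{equation}
Here $X$, $E$ and $B$ are de Rham superfields of degrees $0$, $1$ and $2$, and $E$ takes values in $T\oplus T^*$. The master equation holds if and only if $\rho$ is the anchor, and $F$ the structure function, of a Courant algebroid bracket $\circ$ on $T\oplus T^*$ \cite{Ikeda,Roytenberg}.

Without flux, $F$ consists of first derivatives of $\cJ$ and belongs to the bracket
\begin{equation}
[a,b]_\cJ=[\cJ a,b]_0+[a,\cJ b]_0-\cJ[a,b]_0\ .
\end{equation}
With flux one has $\langle a\circ b,c\rangle=\langle[a,b]_\cJ,c\rangle+{\cal F}(a,b,c)$, where ${\cal F}$ is a totally antisymmetric tensor. Its four components are the tensors called $\widetilde H,\widetilde f,\widetilde Q,\widetilde R$ in \cite{Stojevic}. We leave them arbitrary.

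\emph{For every almost generalized complex structure, the solutions of the master equation correspond bijectively to closed three-forms $h$. They are}
\begin{equation}
\label{solution}
a\circ b=\cJ^{-1}[\cJ a,\cJ b]_h\ ,\qquad
{\cal F}(a,b,c)=\langle N(a,b),\cJ c\rangle+h(\rho a,\rho b,\rho c)\ ,
\end{equation}
\emph{where $N(a,b)=[\cJ a,\cJ b]_0-\cJ[a,b]_\cJ$ is the Nijenhuis tensor of $\cJ$.}

To see this, note that $\cJ$ is orthogonal and invertible. So $\circ$ is a Courant bracket with anchor $\rho$ if and only if $a\diamond b=\cJ(\cJ^{-1}a\circ\cJ^{-1}b)$ is one with anchor $\pr$. The latter were classified by \v Severa \cite{Severa}, as follows. The brackets $\diamond$ and $[\,,]_0$ have the same Leibniz rule and the same symmetric part, and both preserve the pairing. Hence $\langle a\diamond b-[a,b]_0,c\rangle$ is a totally antisymmetric tensor. It vanishes for $c\in T^*$, because the anchor maps both brackets to the Lie bracket. It is therefore a three-form $h$, and the Jacobi identity is $dh=0$. This proves the first formula in (\ref{solution}). The second follows from $\cJ^{-1}[\cJ a,\cJ b]_0=[a,b]_\cJ+\cJ^{-1}N(a,b)$.

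For integrable $\cJ$, the equivalence of $[\,,]_\cJ$ with the standard bracket was observed in \cite{CQZ}. The case ${\cal F}=0$ with non-integrable $\cJ$ is studied in \cite{KS}.

Taking $h=0$, we see that the membrane exists on every $U(m)$- and $U(m)\times U(m)$-structure manifold. This includes all half-flat manifolds and the geometries with two non-integrable almost complex structures. The restrictions met in \cite{Stojevic} refer to particular expressions for the fluxes in terms of a torsion tensor, and do not arise for (\ref{solution}).

We also see that every solution is isomorphic to the standard membrane with a closed three-form. The bulk theory thus retains no information about $\cJ$. Such information has to enter through the boundary condition, which is given by a Dirac structure \cite{CQZ}. This motivates a two dimensional model built from a closed three-form and a Dirac structure alone.

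\section{The two dimensional model}
\label{sec:2d}

Let $\Sigma$ be a closed Riemann surface with local coordinate $z$. We write $\partial=\partial_z$ and $\bd=\partial_{\bar z}$, and integrate with the measure $i\,dz\wedge d\bar z$. Choose a local frame $e_a=\rho_a+\theta_a$ of $L$, with $\rho_a$ vectors and $\theta_a$ one-forms. If $L$ is involutive then $[e_a,e_b]_H=C^d_{ab}e_d$.

The scalar fields are $\varphi^A=(x^i,c^a)$, where $x$ maps $\Sigma$ to $\cM$ and $c$ is an odd section of $x^*L$ of ghost number one. Define
\begin{equation}
v^i=c^a\rho^i_a\ ,\qquad\eta_i=c^a\theta_{ai}\ ,\qquad\varepsilon=\half\eta_iv^i\ .
\end{equation}
The Lie algebroid differential is $Qx^i=v^i$, $Qc^d=-\half C^d_{ab}c^ac^b$, and $Q^2=0$. For any even variation $\delta$ of the fields that commutes with $Q$, involutivity gives
\begin{equation}
\label{key}
Q(\eta_i\,\delta x^i)=-\delta\varepsilon-\half H(v,v,\delta x)\ .
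\end{equation}
This is proved in Appendix \ref{app:key}.

The remaining fields are $(1,0)$-forms $u^A=(\psi^i,u^a)$, with parity opposite to $\varphi^A$ and ghost number lower by one. We define two odd derivations by
\begin{equation}
\label{sG}
G\varphi^A=u^A\ ,\quad Gu^A=0\ ,\qquad s\varphi^A=Q\varphi^A\ ,\quad su^A=\partial\varphi^A-G(Q\varphi^A)\ .
\end{equation}
Under a change of coordinates or frame, $u^A$ transforms as $G\varphi^A$ does, so these definitions are global. On the generators one finds $G^2=0$ and $sG+Gs=\partial$. Moreover $s^2\varphi=Q^2\varphi=0$ and $s^2u=GQ^2\varphi=0$, so $s$ is nilpotent off-shell.

For an even derivation $\delta$ put
\begin{equation}
\Omega(\delta)=(G\eta_i)\,\delta x^i-\psi^i\delta\eta_i+H(v,\psi,\delta x)\ .
\end{equation}
The action is
\begin{equation}
\label{S0}
S_0=S_\WZ+\int\Omega(\bd)=S_\WZ+\int\left(G(\eta_i\bd x^i)+H(v,\psi,\bd x)\right)\ .
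\end{equation}
The Wess-Zumino term is normalized by $\delta S_\WZ=\int H(\delta x,\partial x,\bd x)$, so that it is $\int b(\partial x,\bd x)$ when $H=db$. As usual, exponentiating it requires a gerbe with curvature $H$.

We now check the master equation. By (\ref{key}),
\begin{equation}
sG(\eta_i\bd x^i)=\partial(\eta_i\bd x^i)+\bd G\varepsilon+\half G\big(H(v,v,\bd x)\big)\ .
\end{equation}
From $dH=0$ one has (Appendix \ref{app:H})
\begin{equation}
\label{H1}
s\big(H(v,\psi,\bd x)\big)+\half G\big(H(v,v,\bd x)\big)+H(v,\partial x,\bd x)=\half\bd\big(H(v,v,\psi)\big)\ .
\end{equation}
Together these give $sS_0=0$. So (\ref{SBV}) solves the master equation.

Conversely, let $L$ be only maximally isotropic, let $C^d_{ab}$ be arbitrary, and suppose that the master equation holds. Then $s^2x=0$ implies that $\Delta_{ab}=[e_a,e_b]_H-C^d_{ab}e_d$ is a one-form. The right side of (\ref{key}) acquires the term $\half c^ac^b\Delta_{ab}(\delta x)$, and so
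\begin{equation}
sS_0=-\half\int G\big(c^ac^b\Delta_{ab}(\bd x)\big)\ .
\end{equation}
The part containing $u^a$ is $-\int u^ac^b\Delta_{ab}(\bd x)$, which forces $\Delta_{ab}=0$. \emph{The master equation is therefore equivalent to the involutivity of $L$.} The flux does not deform the antibracket, so the difficulty in choosing a Lagrangian submanifold pointed out in \cite{Stojevic} is absent.

Keeping only the fields and antifields of ghost number zero, $S_\BV$ becomes
\begin{equation}
S_\WZ+\int\left(u^a\theta_a(\bd x)+\psi^*_i(\partial x^i-\rho^i_au^a)\right)\ .
\end{equation}
This is the first order form of the Dirac $\sigma$-model \cite{KSS}, with $z$ in the role of time and $\psi^*$ as the momentum.

\subsection{Invariance under $b$-transforms}
\label{sec:b}

Replace $(L,H)$ by $(e^{-b}L,H+db)$, for a two-form $b$ that need not be closed or real. Then $Q$ and $s$ are unchanged, $\eta$ becomes $\eta-i_vb$, and $S_\WZ$ increases by $\int b(\partial x,\bd x)$. In Appendix \ref{app:H} we show that
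\begin{equation}
\label{B}
s\big(b(\psi,\bd x)\big)+G\big(b(v,\bd x)\big)=b(\partial x,\bd x)+db(v,\psi,\bd x)-\bd\big(b(v,\psi)\big)\ .
\end{equation}
Hence, off-shell,
\begin{equation}
\label{btransf}
S_0[e^{-b}L,H+db]=S_0[L,H]+s\int b(\psi,\bd x)\ .
\end{equation}

\section{Gauge fixing on almost complex manifolds}
\label{sec:gf}

From now on $L$ is involutive. Choose any compatible generalized metric. By (\ref{btransf}) we can absorb its $b$-field into the gauge fixing fermion and set $b=0$. By (\ref{Lsplit}) the ghost $c$ is then a pair of odd vectors $\chi_\pm\in T^{0,1}_\pm$, with
\begin{equation}
v=\chi_++\chi_-\ ,\qquad\eta=g(\chi_+-\chi_-)\ ,\qquad\varepsilon=g(\chi_+,\chi_-)\ .
\end{equation}
Their variations $n_\pm=\nabla^\pm_s\chi_\pm$ are computed in Appendix \ref{app:n}:
\begin{equation}
\label{n}
g(n_\pm,Z)=\pm\half\left(H(\chi_\pm,\chi_\pm,Z)-t^+(\chi_+,\chi_+,Z)+t^-(\chi_-,\chi_-,Z)\right)\ .
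\end{equation}
From (\ref{sG}) we have $\nabla_s\psi=\partial x-\nabla_Gv$, or equivalently
\begin{equation}
\label{spsi}
\nabla^+_s\psi=\partial x-\nabla^+_G\chi_+-\nabla^-_G\chi_-+H(\chi_+,\psi)\ .
\end{equation}
For $\delta=\partial$ or $\bd$ it follows that
\begin{align}
s\,g(\psi,\delta x)&=g(\partial x-\nabla_Gv,\delta x)-g(\psi,\nabla_\delta v)\ ,\nonumber\\
\Omega(\delta)&=g\big(\nabla_G(\chi_+-\chi_-),\delta x\big)-g\big(\psi,\nabla_\delta(\chi_+-\chi_-)\big)+H(v,\psi,\delta x)\ .\nonumber
\end{align}
In the sum the flux term completes the two torsionful connections:
\begin{equation}
\label{cov}
\Omega(\delta)+s\,g(\psi,\delta x)=g(\partial x,\delta x)-2g(\psi,\nabla^+_\delta\chi_+)-2g(\nabla^-_G\chi_-,\delta x)\ .
\end{equation}

We add two trivial pairs, $(\psi_-,s\psi_-)$ and $(\nu,s\nu)$. Both $\psi_-$ and $\nu$ are $(0,1)$-forms. The field $\psi_-$ takes values in $T^{1,0}_-$, is odd and has ghost number $-1$. The field $\nu$ takes values in $T^{1,0}_+$, is even and has ghost number zero. The gauge fixing fermion is
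\begin{equation}
\label{Psi}
\Psi=\int\left(g(\psi,\bd x)+2g(\psi_-,\nabla^-_G\chi_-)+2g(\nu,\psi)\right)\ .
\end{equation}
Since $sG+Gs=\partial$, we have $\nabla^-_s\nabla^-_G+\nabla^-_G\nabla^-_s=\nabla^-_\partial+R^-(v,\psi)$. With this and (\ref{cov}), the gauge fixed action is $S_0+s\Psi=S_\WZ+\int{\cal L}$, where
\begin{align}
\label{Lfull}
{\cal L}={}&g(\partial x,\bd x)-2g(\psi,\nabla^+_{\bd}\chi_+)-2g(\psi_-,\nabla^-_\partial\chi_-)
+2g(\nabla^-_s\psi_--\bd x,\nabla^-_G\chi_-)\nonumber\\
&+2R^-(v,\psi,\chi_-,\psi_-)-2g(\nabla^-_Gn_-,\psi_-)+2g(\nabla^+_s\nu,\psi)+2g(\nu,\nabla^+_s\psi)\ .
\end{align}

\subsection{Elimination of the auxiliary fields}

Using (\ref{types}), we trade $u^a$, $s\psi_-$ and $s\nu$ for covariant fields $A_\pm\in T^{0,1}_\pm$, $\lambda\in T^{1,0}_-$ and $\gamma\in T^{1,0}_+$, defined by
\begin{equation}
\label{aux}
\nabla^\pm_G\chi_\pm=A_\pm+\tau^\pm_\psi\chi_\pm\ ,\qquad
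\nabla^-_s\psi_-=\lambda-\tau^-_v\psi_-\ ,\qquad
\nabla^+_s\nu=\gamma-\tau^+_v\nu\ .
\end{equation}
We also split $\psi$ into $\psi_+=p_+\psi$ and $\bar p_+\psi$. Now apply $\nabla^-_G$ to (\ref{n}), using $\nabla^-_G\chi_+=\nabla^+_G\chi_+-H(\psi,\chi_+)$. The terms $t^\pm(\tau^\pm_\psi\chi_\pm,\chi_\pm,\cdot)$ vanish by type, and we obtain
\begin{align}
g(\nabla^-_Gn_-,\psi_-)={}&g(\tau^+_{\psi_-}\chi_+,A_+)-g\big(\tau^-_{\psi_-}\chi_-+H(\chi_-,\psi_-),A_-\big)+Y(\psi,\psi_-)\ ,\label{Gn}\\
Y(\psi,\psi_-)={}&\half(\nabla^-_\psi t^+)(\chi_+,\chi_+,\psi_-)-\half\big(\nabla^-_\psi(H+t^-)\big)(\chi_-,\chi_-,\psi_-)\nonumber\\
&-H(\tau^-_\psi\chi_-,\chi_-,\psi_-)-t^+\big(H(\psi,\chi_+),\chi_+,\psi_-\big)\ .
\end{align}

Substitute (\ref{spsi}), (\ref{aux}) and (\ref{Gn}) into (\ref{Lfull}). The six fields $\gamma$, $\lambda$, $A_\pm$, $\nu$ and $\bar p_+\psi$ appear without derivatives. The equations of motion of $\gamma$, $\lambda$, $A_+$ and $A_-$ are, in that order,
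\begin{gather}
\bar p_+\psi=0\ ,\qquad A_-=0\ ,\qquad\nu=-\tau^+_{\psi_-}\chi_+\ ,\nonumber\\
\lambda=p_-\big(\bd x-H(\chi_-,\psi_-)-\tau^-_{\psi_-}\chi_-+\nu\big)\ .\label{auxsol}
\end{gather}
The equation of $\nu$ then gives
\begin{equation}
\label{Aplus}
A_+=\bar p_+\big(\partial x+H(\chi_+,\psi_+)-\tau^-_{\psi_+}\chi_-\big)+\tau^+_v\psi_+\ ,
\end{equation}
and that of $\bar p_+\psi$ determines $\gamma$. All six fields are thus auxiliary. Only the pairings between $T^{1,0}_\pm$ and $T^{0,1}_\pm$ have been inverted, so the elimination is valid everywhere, whatever the type of $\cJ$.

The Lagrangian is affine in $A_\pm$, and their coefficients vanish by (\ref{auxsol}). We may therefore evaluate it at $A_\pm=0$. The result is
\begin{align}
\label{Sgf}
S_\gf=S_\WZ+\int\Big(&g(\partial x,\bd x)-2g(\psi_+,\nabla^+_{\bd}\chi_+)-2g(\psi_-,\nabla^-_\partial\chi_-)\nonumber\\
&-2g(\tau^-_{\psi_+}\chi_-,\bd x)-2g(\tau^+_{\psi_-}\chi_+,\partial x)+2V\Big)\ ,
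\end{align}
with the four-fermion term
\begin{align}
\label{V}
V={}&R^-(v,\psi_+,\chi_-,\psi_-)-Y(\psi_+,\psi_-)-g(\tau^-_v\psi_-,\tau^-_{\psi_+}\chi_-)\nonumber\\
&-g\big(\tau^+_{\psi_-}\chi_+\,,\,\tau^+_v\psi_+-\tau^-_{\psi_+}\chi_-+H(\chi_+,\psi_+)\big)\ .
\end{align}
The kinetic operators are the Laplacian and two Cauchy-Riemann operators, so no gauge symmetry remains. By Section \ref{sec:BV}, the action is invariant under $sx=\chi_++\chi_-$, the transformations (\ref{n}), and
\begin{align}
\label{sred}
\nabla^+_s\psi_+&=p_+\big(\partial x+H(\chi_+,\psi_+)-\tau^+_{\psi_+}\chi_+-\tau^-_{\psi_+}\chi_-\big)-\tau^+_v\psi_+\ ,\nonumber\\
\nabla^-_s\psi_-&=p_-\big(\bd x-H(\chi_-,\psi_-)-\tau^-_{\psi_-}\chi_--\tau^+_{\psi_-}\chi_+\big)-\tau^-_v\psi_-\ .
\end{align}

\subsection{Left-right symmetry}
\label{sec:LR}

The construction treats $\partial$ and $\bd$ differently, but its outcome does not. Consider the exchange
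\begin{equation}
\label{LR}
\partial\leftrightarrow\bd\ ,\qquad I_+\leftrightarrow I_-\ ,\qquad\chi_+\leftrightarrow\chi_-\ ,\qquad\psi_+\leftrightarrow\psi_-\ ,\qquad H\to-H\ .
\end{equation}
It replaces $L$ by its image under $X+\xi\mapsto X-\xi$, which is involutive for $-H$. Applying the construction to the exchanged data gives a second action for the same fields.

The transformations (\ref{n}) and (\ref{sred}) are symmetric under (\ref{LR}) by inspection. So is (\ref{Sgf}), except possibly for $V$. The two actions are thus invariant under the same $s$, and differ by a term $\int W_{ij}(x,\chi)\psi_+^i\psi_-^j$. The part of its variation that is independent of $\psi_+$ is $\int W_{ij}(p_+\partial x)^i\psi_-^j$, and this must vanish. Since $\psi_-$ is arbitrary, and $\partial x$ can be any complex vector at a given point, the difference is zero. Hence $S_\gf$ is symmetric under (\ref{LR}).

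\subsection{Topological invariance}
\label{sec:top}

\paragraph{The generalized metric.}
Two compatible metrics are joined by a path, so their bundles $T^{1,0}_\pm$ are isomorphic. We can therefore use the same trivial pairs for both. By (\ref{btransf}), the two gauge fixed actions are $S_0[L,H]+s\Psi$ and $S_0[L,H]+s\Psi'$, with the same fields and the same $s$. Each fermion is (\ref{Psi}), formed with the respective $g$, $I_\pm$ and $H+db$, plus $\int b(\psi,\bd x)$. \emph{A finite change of the generalized metric thus changes the action by the globally defined exact term $s(\Psi'-\Psi)$, off-shell.}

\paragraph{The worldsheet complex structure.}
An infinitesimal deformation replaces $\bd$ by $\bd+\mu\partial$ and $\partial$ by $\partial+\bar\mu\bd$. The measure and $S_\WZ$ are unchanged to first order. Holding the components of $\psi_\pm$ in this frame fixed, $S_\gf$ changes by $\int(\mu T+\bar\mu\bar T)$, where
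\begin{equation}
T=g(\partial x,\partial x)-2g(\psi_+,\nabla^+_\partial\chi_+)-2g(\tau^-_{\psi_+}\chi_-,\partial x)
\end{equation}
and $\bar T$ is its image under (\ref{LR}). Now $T$ is the right side of (\ref{cov}) for $\delta=\partial$, evaluated on (\ref{auxsol}). In Appendix \ref{app:T} we show that
\begin{equation}
\label{Oexact}
\Omega(\partial)=s\left(\psi^iG\eta_i+\half H(v,\psi,\psi)\right)\ .
\end{equation}
By (\ref{onshell}) it follows that
\begin{equation}
T\approx s\Lambda\ ,\qquad\Lambda=\Big(g(\psi,\partial x)+\psi^iG\eta_i+\half H(v,\psi,\psi)\Big)\Big|\ .
\end{equation}
By Section \ref{sec:LR} the same holds for $\bar T$. \emph{Both components of the stress tensor are BRST-exact on-shell.}

\paragraph{The topological term.}
The last two terms of (\ref{Psi}) vanish on (\ref{auxsol}). So (\ref{onshell}) gives $S_\gf\approx S_0|+s\int g(\psi_+,\bd x)$. We average this with its image under (\ref{LR}), in which $\eta$ and $H$ change sign. The result is
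\begin{equation}
\label{split}
S_\gf\approx S_\tp+\half\,s\int\left(g(\psi_+,\bd x)+g(\psi_-,\partial x)\right)\ ,
\end{equation}
where, with $\epsilon^{z\bar z}=1$,
\begin{equation}
\label{Stop}
S_\tp=S_\WZ+\half\int\epsilon^{\alpha\beta}\left((G_\alpha\eta_i)\partial_\beta x^i-(G_\alpha x^i)\partial_\beta\eta_i+H(v,G_\alpha x,\partial_\beta x)\right)\ .
\end{equation}
Here $G_\alpha\varphi^A=u^A_\alpha$, where $u_z=u$ and $u_{\bar z}$ is its counterpart in the exchanged construction.

Regard $S_\tp$ as a functional of the scalars $\varphi^A$ and the one-form $u^A_\alpha$. Apart from $S_\WZ$ it is the integral of a two-form. It involves no metric or complex structure on $\Sigma$, and no target data other than $H$ and $L$. Being the average of (\ref{S0}) and its image, it is invariant off-shell under
\begin{equation}
s\varphi=Q\varphi\ ,\qquad su_\alpha=\partial_\alpha\varphi-G_\alpha Q\varphi\ .
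\end{equation}
The second relation is the descent equation. It holds on-shell in the gauge fixed theory, so $u_\alpha$ is the one-form descendant of $\varphi$. As for any descendant, its expression through the gauge fixed fields depends on the gauge. That expression is given by (\ref{aux}), (\ref{auxsol}), (\ref{Aplus}) and their images.

\subsection{Examples}

Suppose that $L=e^\beta T$ for a complex two-form $\beta$, so that involutivity reads $H+d\beta=0$. Then (\ref{btransf}) gives
\begin{equation}
S_0=S_\WZ+\int\beta(\partial x,\bd x)-s\int\beta(\psi,\bd x)\ .
\end{equation}
The sum of the first two terms is locally constant. For generalized K\"ahler targets this is the case treated in \cite{Zucchini,Chuang}.

Any $U(m)$ structure $(g,I)$ is of this kind. Take $I_+=-I_-=I$ and $\omega=g(I\cdot,\cdot)$. Then $\beta=i\omega$, and the required flux is $H=-i\,d\omega$. Choosing $S_\WZ=-i\int\omega(\partial x,\bd x)$, the bosonic Lagrangian is $2|p_+\partial x|^2$, as in Witten's model on an almost complex manifold \cite{Witten}. In particular every half-flat manifold is an admissible target.

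The construction also covers targets where no twisting is available. The manifold $3\mathbb{CP}^2\#19\overline{\mathbb{CP}}{}^2$ has a generalized complex structure, but neither a complex nor a symplectic structure \cite{CG}. On it, $I_+$ and $I_-$ are both non-integrable for every compatible metric, and (\ref{Sgf}) applies unchanged.

\section{Topological models on generalized K\"ahler manifolds}
\label{sec:GK}

Let the target be generalized K\"ahler, so that $\tau^\pm=0$. Then (\ref{V}) reduces to
\begin{equation}
V=R^-(\chi_++\chi_-,\psi_+,\chi_-,\psi_-)+\half(\nabla^-_{\psi_+}H)(\chi_-,\chi_-,\psi_-)\ .
\end{equation}
Contract the second identity in (\ref{bianchi}) with $\psi_+^l\chi_-^i\chi_-^j\psi_-^k$. The third curvature term vanishes because $\nabla^-$ preserves $T^{0,1}_-$, and the first two are equal. Hence
\begin{equation}
\half(\nabla^-_{\psi_+}H)(\chi_-,\chi_-,\psi_-)=-R^-(\chi_-,\psi_+,\chi_-,\psi_-)\ ,
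\end{equation}
and the action is
\begin{align}
\label{SGK}
S_\gf=S_\WZ+\int\Big(&g(\partial x,\bd x)-2g(\psi_+,\nabla^+_{\bd}\chi_+)-2g(\psi_-,\nabla^-_\partial\chi_-)\nonumber\\
&+2R^-(\chi_+,\psi_+,\chi_-,\psi_-)\Big)\ .
\end{align}
The transformations (\ref{n}) and (\ref{sred}) become
\begin{align}
\label{sGK}
sx^i&=\chi_+^i+\chi_-^i\ ,&s\chi^i_\pm&=-\Gamma^{\pm i}_{\ jk}\chi_\mp^j\chi_\pm^k\ ,\nonumber\\
\nabla^+_s\psi_+&=p_+\big(\partial x+H(\chi_+,\psi_+)\big)\ ,&\nabla^-_s\psi_-&=p_-\big(\bd x-H(\chi_-,\psi_-)\big)\ .
\end{align}

The Kapustin-Li twist of the $(2,2)$ model is written out in Section 4 of \cite{Zucchini}. Its action is
\begin{align}
S_t=\int\Big(&\half(g+b)_{ij}\partial x^i\bd x^j+ig(\psi_{+z},\nabla^+_{\bd}\chi_+)+ig(\psi_{-\bar z},\nabla^-_\partial\chi_-)\nonumber\\
&+R_{+ijkl}\chi_+^i\psi_{+z}^j\chi_-^k\psi_{-\bar z}^l\Big)\ ,
\end{align}
where $b$ is a local potential for $H$, and $R_{+ijkl}$ is $R^+_{klji}=-R^-_{ijkl}$ in our index convention. Put $\psi_{+z}=i\psi_+$ and $\psi_{-\bar z}=i\psi_-$. Then $S_t=\half S_\gf$, and the BRST operator $s_t$ given there is $i$ times (\ref{sGK}).

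\emph{The twisted model on any generalized K\"ahler manifold is therefore a gauge fixing of (\ref{S0}).} The other twist follows by reversing the sign of $I_-$. The second generalized complex structure is equivalent to the generalized metric, so it enters only through $\Psi$, and all the conclusions of Section \ref{sec:top} apply.

\subsection{The topological term is not a flat gerbe holonomy}

In the A-model the topological term depends only on the homology class $x_*[\Sigma]$. The same is true of the flat gerbe holonomy conjectured in \cite{HLMUZ} to weight the general model. We now show that no term with this property exists in general.

Call a configuration an instanton if the fermions vanish and $p_+\partial x=p_-\bd x=0$. By (\ref{sGK}), $s$ vanishes on such a configuration. Suppose that $S_\gf\approx S'+s\Psi'$ for a globally defined local functional $\Psi'$. Then $S'=S_\gf$ on every instanton that solves the field equations. It is thus enough to find two homologous solutions of this kind with different weights $e^{-S_\gf}$.

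Take $\cM=SU(2)\times U(1)$ with its standard $(2,2)$ structure \cite{RSS}. We view $SU(2)$ as the unit quaternions and identify the Lie algebra of $\cM$ with the quaternions, the real line being that of $U(1)$. The metric is bi-invariant. The flux is the Cartan three-form, with the sign for which $\nabla^+$ annihilates left-invariant vector fields and $\nabla^-$ right-invariant ones. The structures $I_+$ and $I_-$ are the left- and right-invariant extensions of left multiplication by ${\bf i}$.

In the left trivialization at a point $(k,e^{i\phi})$, the structure $I_+$ is left multiplication by ${\bf i}$, and $I_-$ is left multiplication by $k^{-1}{\bf i}k$. They do not commute at a generic point. Consider the torus
\begin{equation}
C=\{({\bf j}e^{{\bf i}\vartheta},e^{i\phi})\}\ .
\end{equation}
Along $C$ we have $I_-=-I_+$. Its tangent space is spanned by $1$ and ${\bf i}$, so it is preserved by $I_\pm$.

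Let $\Sigma$ be $C$ with the complex structure $I_-$, and let $x$ be the inclusion. Then $\partial x\in T^{1,0}_-=T^{0,1}_+$ and $\bd x\in T^{0,1}_-$, so $x$ is an instanton. The vector $\partial x$ is constant in both trivializations, so $\nabla^\pm_{\bd}\partial x=0$ and the field equations hold. Since $H$ is real, $S_\WZ$ is imaginary, and
\begin{equation}
\mathrm{Re}\,S_\gf=\int g(\partial x,\bd x)>0\ .
\end{equation}
A constant map from the same $\Sigma$ is also an instanton and a solution, and has zero action. But $H_2(S^3\times S^1,\mathbb Z)=0$, so the two maps are homologous.

\emph{The instanton weight is therefore not a function of the homology class, and in particular is not the holonomy of a flat gerbe.} In this sense the conjecture of \cite{HLMUZ} fails, and the Wess-Zumino form of (\ref{Stop}) cannot be avoided by adding exact terms.

\section{Conclusions}
\label{sec:concl}

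We have shown that the membrane of \cite{Stojevic} exists for every almost generalized complex structure and is always equivalent to a membrane with a closed three-form. We then constructed a two dimensional model from a closed three-form and the eigenbundle of a generalized complex structure, and gauge fixed it with an arbitrary compatible metric. Generalized K\"ahler geometry plays the role that K\"ahler geometry plays for the A-model: it is a special gauge, in which the action coincides with that of a twisted $(2,2)$ model.

Our results are statements about the classical master equation and classical BRST cohomology on a closed worldsheet. We have not constructed a path integral measure. Kapustin and Li \cite{KL} argued that quantum consistency requires a generalized Calabi-Yau condition. Our counterexample does not satisfy it, since its type changes, and so it does not decide the conjecture of \cite{HLMUZ} within that smaller class. We also do not claim that (\ref{Stop}) remains free of the worldsheet complex structure once the descendant $u_\alpha$ is written out in the gauge fixed fields. Independence of the complex structure rests instead on the exactness of the stress tensor.

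\appendix

\section{Proofs of the identities}
\label{app}

\subsection{The identity (\ref{key})}
\label{app:key}

Put $\varepsilon_{ab}=\theta_a(\rho_b)$, which is antisymmetric by isotropy, so that $\varepsilon=\half c^ac^b\varepsilon_{ab}$. The Leibniz rule gives
\begin{equation}
Q(\eta_i\delta x^i)=-\half c^ac^bC^d_{ab}\theta_d(\delta x)-c^ac^b({\cal L}_{\rho_b}\theta_a)(\delta x)-c^a\delta c^b\,\varepsilon_{ab}\ .
\end{equation}
The one-form part of $C^d_{ab}e_d=[e_a,e_b]_H-\Delta_{ab}$ is
\begin{equation}
C^d_{ab}\theta_d={\cal L}_{\rho_a}\theta_b-{\cal L}_{\rho_b}\theta_a+d\varepsilon_{ab}+H(\rho_a,\rho_b,\cdot)-\Delta_{ab}\ .
\end{equation}
On substitution the Lie derivatives cancel. What remains is
\begin{equation}
Q(\eta_i\delta x^i)=-\delta\varepsilon-\half H(v,v,\delta x)+\half c^ac^b\Delta_{ab}(\delta x)\ ,
\end{equation}
which is (\ref{key}) when $\Delta_{ab}=0$.

\subsection{The identities (\ref{H1}) and (\ref{B})}
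\label{app:H}

We use $sv=0$, $s\psi=\partial x-Gv$ and $G\psi=0$. First,
\begin{align}
s\big(H(v,\psi,\bd x)\big)&=v^l(\partial_lH)(v,\psi,\bd x)-H(v,\partial x-Gv,\bd x)+H(v,\psi,\bd v)\ ,\nonumber\\
\half G\big(H(v,v,\bd x)\big)&=\half\psi^l(\partial_lH)(v,v,\bd x)-H(v,Gv,\bd x)+\half H(v,v,\bd\psi)\ ,\nonumber\\
\half\bd\big(H(v,v,\psi)\big)&=\half\bd x^l(\partial_lH)(v,v,\psi)+H(v,\psi,\bd v)+\half H(v,v,\bd\psi)\ .\nonumber
\end{align}
The first two lines minus the third equal $-H(v,\partial x,\bd x)+\half dH(v,v,\psi,\bd x)$. This proves (\ref{H1}). Next,
\begin{align}
s\big(b(\psi,\bd x)\big)&=v^l(\partial_lb)(\psi,\bd x)+b(\partial x-Gv,\bd x)-b(\psi,\bd v)\ ,\nonumber\\
G\big(b(v,\bd x)\big)&=\psi^l(\partial_lb)(v,\bd x)+b(Gv,\bd x)-b(v,\bd\psi)\ ,\nonumber\\
\bd\big(b(v,\psi)\big)&=\bd x^l(\partial_lb)(v,\psi)+b(\psi,\bd v)+b(v,\bd\psi)\ .\nonumber
\end{align}
The three lines add up to $b(\partial x,\bd x)+db(v,\psi,\bd x)$, which proves (\ref{B}).

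\subsection{The transformations (\ref{n})}
\label{app:n}

Since $sv=0$ and $\nabla$ is torsion free, $\nabla_sv=0$. So we can put $y=\nabla_s\chi_+=-\nabla_s\chi_-$. In terms of $\chi_\pm$, equation (\ref{key}) reads
\begin{equation}
2g(y,\delta x)-g(\chi_+-\chi_-,\nabla_\delta v)=-g(\nabla_\delta\chi_+,\chi_-)-g(\chi_+,\nabla_\delta\chi_-)-\half H(v,v,\delta x)\ .
\end{equation}
The derivative terms that mix $\chi_+$ with $\chi_-$ cancel. For the others, (\ref{types}) gives
\begin{equation}
g(\nabla_\delta\chi_\pm,\chi_\pm)=t^\pm(\chi_\pm,\chi_\pm,\delta x)\mp\half H(\chi_\pm,\chi_\pm,\delta x)\ .
\end{equation}
As $\delta x$ is arbitrary, we obtain
\begin{equation}
2g(y,Z)=-t^+(\chi_+,\chi_+,Z)+t^-(\chi_-,\chi_-,Z)-H(\chi_+,\chi_-,Z)\ .
\end{equation}
Now $n_\pm=\pm\big(y+\half H(v,\chi_\pm)\big)$ gives (\ref{n}).

\subsection{The identity (\ref{Oexact})}
\label{app:T}

When expanded, (\ref{key}) is an algebraic identity linear in $\delta\varphi^A$. Substitute $\delta\varphi^A=\kappa u^A$, with $\kappa$ an odd constant. This gives
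\begin{equation}
(Q\eta_i)\psi^i+\eta_iGv^i=-G\varepsilon-\half H(v,v,\psi)\ ,
\end{equation}
and so $s(\eta_i\psi^i)=-\eta_i\partial x^i-G\varepsilon-\half H(v,v,\psi)$. Since $\psi^iG\eta_i=G(\eta_i\psi^i)$ and $sG=\partial-Gs$, it follows that
\begin{equation}
\label{T1}
s(\psi^iG\eta_i)=(G\eta_i)\partial x^i-\psi^i\partial\eta_i+\half G\big(H(v,v,\psi)\big)\ .
\end{equation}
Furthermore,
\begin{align}
s\big(H(v,\psi,\psi)\big)&=v^l(\partial_lH)(v,\psi,\psi)+2H(v,\psi,\partial x-Gv)\ ,\nonumber\\
G\big(H(v,v,\psi)\big)&=\psi^l(\partial_lH)(v,v,\psi)+2H(v,\psi,Gv)\ .\nonumber
\end{align}
The sum of these two lines is $2H(v,\psi,\partial x)+\half dH(v,v,\psi,\psi)$. Combining this with (\ref{T1}) and $dH=0$ proves (\ref{Oexact}).

\end{document}
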